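\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\cH}{{\cal H}}
\newcommand{\dist}{{\rm d}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{An elementary proof that a simple manifold\\ is isometric to its wave spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of M.I.Belishev, the wave spectrum of the minimal Laplacian on a simple compact Riemannian manifold with boundary is an isometric copy of the manifold. The known proofs pass through a chain of auxiliary lattices and quote Tataru's unique continuation theorem.

We give a short self-contained proof. The points of the wave spectrum are found directly, by one compactness argument. The required case of Tataru's theorem is derived, with the optimal time, from the classical Carleman inequality for the Laplacian, which is proved by integration by parts.
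\end{abstract}
\setcounter{section}{-1}

\section{Introduction}
\subsection{Motivation}
In \cite{B13}, Belishev assigned to a symmetric semi-bounded operator $L_0$ a unitary invariant $\Omega_{L_0}$, its {\it wave spectrum}. His main result concerns the minimal Laplacian on a compact Riemannian manifold $\Omega$ with boundary. If $\Omega$ is {\it simple}, then $\Omega_{L_0}$ is isometric to $\Omega$, and the isometry matches the boundaries. So any data that give $L_0$ up to unitary equivalence also give the manifold.

The proof in \cite{B13} has two parts. The metric part describes the atoms generated by the lattice of open sets and carries this description, through several further lattices and quotients, to subspaces of $L_2(\Omega)$. The analytic part is the local controllability of the wave equation. It is quoted as a consequence of Tataru's theorem \cite{T}, whose proof requires a Carleman estimate with a pseudodifferential weight. Our aim is to replace both parts by short elementary arguments.

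\subsection{Content}
We prove Theorem 1 of \cite{B13} under its original assumptions (Theorem \ref{main} below). Section 1 recalls the definitions. The proof then runs as follows.
\medskip

\noindent$\bullet$\,\, Section 2 shows that the vanishing of a wave spreads with unit speed. A Gaussian transform in time turns the wave into an almost harmonic function. The elliptic Carleman inequality improves the {\it rate} of exponential decay of the transform, and this rate determines exactly how long the wave vanishes.
\medskip

\noindent$\bullet$\,\, Section 3 computes the reachable sets by duality, directly from their operator definitions. No boundary control problem has to be solved.
\medskip

\noindent$\bullet$\,\, Section 4 finds the atoms. The balls about a point $x$ give an element $\alpha_x$ of the relevant ordered set, and by compactness every nonzero element lies above some $\alpha_x$. This makes kernels, upper estimates, an existence argument for minimal elements, and factorizations unnecessary.
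\medskip

Only textbook facts are used without proof: basic Riemannian geometry, the spectral theorem, elliptic regularity for the Dirichlet problem, Lebesgue's density theorem, and the Phragm\'en--Lindel\"of principle.

\subsection{Comments}
$\bullet$\,\, The metric part of \cite{B13} was revised and extended by Belishev and Simonov \cite{BS19}, \cite{BS20}; a recent account is in \cite{BV}. That treatment keeps the auxiliary lattices and the appeal to Tataru's theorem. The description of atoms by balls comes from \cite{B13}. Our compactness step is a direct form of the lower estimate by the kernel in \cite{B13}, \cite{BS19}.
\medskip

\noindent$\bullet$\,\, The statement of Lemma \ref{global} is a known consequence of Tataru's theorem. See \cite{H97}, \cite{RZ} for extensions of that theorem, and \cite{LL} for a full exposition in the case of the wave operator. The use of a Gaussian transform to get uniqueness in finite time from an elliptic estimate is due to Robbiano \cite{R} and was refined by H\"ormander \cite{H92}. In those papers the time exceeds the optimal one by a constant factor. A Phragm\'en--Lindel\"of argument in the large parameter already occurs in Tataru's method. What we add is Lemma \ref{local}, which combines the two ideas so that the elliptic estimate gives the optimal time. We know of no earlier source for it.
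\medskip

\noindent$\bullet$\,\, The other ingredients are classical. Lemma \ref{carl} is a case of H\"ormander's estimate \cite[Ch.~VIII]{H63}, sweeping by hypersurfaces goes back to John \cite{J}, and Lemma \ref{speed} is the usual energy argument. The passage from uniqueness to controllability is standard in the boundary control method \cite{B97}. Lemma \ref{null} is well known, and Lemma \ref{lapl} is a form of the theorem on bounded moments \cite{M}. We include all the proofs.

\section{Wave spectrum}
\subsection{Operators and waves}
{\bf 1.\,Notation.}\,\, Throughout, $\Omega$ is a $C^\infty$-smooth compact connected\footnote{Connectedness only makes $\dist$ finite. Nothing changes if each component has a nonempty boundary and the value $\dist=\infty$ is allowed.} Riemannian manifold of dimension $n$, with boundary $\Gamma\ne\emptyset$ and distance $\dist$. For $A\subset\Omega$ and $t>0$ put
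$$A^t:=\{x\in\Omega\mid \dist(x,A)<t\},\qquad \emptyset^t:=\emptyset,\qquad B(x,t):=\{x\}^t.$$
Let $\cH=L_2(\Omega)$. For measurable $A$, the subspace $\cH A$ consists of the functions that vanish almost everywhere outside $A$.

The {\it minimal Laplacian} is $L_0=-\Delta|_{H^2_0(\Omega)}$. Its Friedrichs extension $L$ is the Dirichlet Laplacian, with domain $H^2(\Omega)\cap H^1_0(\Omega)$. Put ${\cal D}={\rm Ker\,}L_0^*$. Being closed and positive definite, $L_0$ has closed range, so
\begin{equation}\label{range}
{\cal D}^\bot={\rm Ran\,}L_0=L\,H^2_0(\Omega).
\end{equation}

\noindent{\bf 2.\,Reachable sets.}\,\, Write $S(t)=L^{-1/2}\sin(tL^{1/2})$. Let ${\cal C}$ be the class of smooth ${\cal D}$-valued functions on $[0,\infty)$ that vanish near $0$. For a closed subspace ${\cal A}\subset\cH$ put
\begin{align*}
{\cal V}^t_{\cal A}&:=\Bigl\{\int_0^tS(t-s)h(s)\,ds\Bigm| h\in L_2((0,t);{\cal A})\Bigr\},\\
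{\cal U}^t&:=\Bigl\{h(t)-\int_0^tS(t-s)h''(s)\,ds\Bigm| h\in{\cal C}\Bigr\}.
\end{align*}
The {\it inflation} of ${\cal A}$ is the function $I{\cal A}$ given by $(I{\cal A})(0)={\cal A}$ and $(I{\cal A})(t)=\overline{{\cal V}^t_{\cal A}}$ for $t>0$. The {\it boundary nest} is the function ${\mathfrak u}(t)=\overline{{\cal U}^t}$, $t\geqslant0$. Note that ${\mathfrak u}(0)=\{0\}$.

\subsection{Space $\Omega_{L_0}$}
{\bf 3.\,Atoms.}\,\, Let ${\mathfrak L}$ be the smallest family of closed subspaces of $\cH$ that contains all ${\mathfrak u}(t)$ and is stable under the operations
$${\cal A}\cap{\cal B},\qquad\overline{{\cal A}+{\cal B}},\qquad{\cal A}^\bot,\qquad(I{\cal A})(t).$$
Consider all functions on $[0,\infty)$ whose values are closed subspaces of $\cH$, ordered by pointwise inclusion. A net $f_j$ converges to $f$ if, for every $t$, the orthogonal projections $P_{f_j(t)}$ converge strongly to $P_{f(t)}$.\footnote{See \cite[item 10]{B13}. The order closures also mentioned there give the same atoms: see item 11 below.} Let $\overline{I{\mathfrak L}}$ be the closure of $\{I{\cal A}\mid{\cal A}\in{\mathfrak L}\}$.
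\smallskip

{\bf Definition 1} \cite{B13}{\bf .}\,\, The {\it wave spectrum} $\Omega_{L_0}$ is the set of {\it atoms}, that is, minimal nonzero elements, of $\overline{I{\mathfrak L}}$. It carries the {\it interaction time} $\tau(\alpha,\beta)=\max\{t_{\alpha\beta},t_{\beta\alpha}\}$, where
$$t_{\alpha\beta}:=\inf\{t\geqslant0\mid\alpha(t)\cap\beta(\eps)\ne\{0\}\ \text{for all }\eps>0\}.$$
Its {\it boundary} is $\partial\Omega_{L_0}:=\{\alpha\in\Omega_{L_0}\mid\alpha\leqslant{\mathfrak u}\}$.

\section{Continuation of waves}
In this section $(M,g)$ is a smooth Riemannian manifold without boundary, not necessarily complete. A {\it wave} is a smooth solution of $u_{tt}=\Delta u$ on an open subset of ${\mathbb R}\times M$.

\subsection{Local continuation}
{\bf 4.\,Elliptic inequality.}\,\, Let $m>0$. We call a smooth real function $\varphi$ an {\it $m$-weight at $p\in M$} if, at this point,
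\begin{equation}\label{weight}
\Hess\varphi+mg>0,\qquad \Hess\varphi(\nabla\varphi,\nabla\varphi)>m|\nabla\varphi|^2 .
\end{equation}
The first inequality means positive definiteness. Norms below are $L_2$-norms.

\begin{lemma}\label{carl}
If $\varphi$ is an $m$-weight at $p$, then $p$ has a neighborhood $W$ such that
$$\|\nabla w\|\leqslant\|e^{\lambda\varphi}\Delta(e^{-\lambda\varphi}w)\|$$
for all sufficiently large $\lambda$ and all real $w\in C_0^\infty(W)$.
\end{lemma}
{\bf Proof.}\,\, Regard $X=\nabla\varphi$ as a first order operator. Then
$$e^{\lambda\varphi}\Delta e^{-\lambda\varphi}=P+\lambda Q+2m\lambda,\qquad P:=\Delta+\lambda^2|X|^2,\quad Q:=-2X-\Delta\varphi-2m .$$
We have $2\langle\nabla w,\nabla(Xw)\rangle=2\Hess\varphi(\nabla w,\nabla w)+X|\nabla w|^2$ and $X|X|^2=2\Hess\varphi(X,X)$. Hence integration by parts gives
\begin{align*}
(\Delta w,Qw)&=2\int(\Hess\varphi+mg)(\nabla w,\nabla w)+\int w\,\langle\nabla w,\nabla\Delta\varphi\rangle,\\
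(|X|^2w,Qw)&=2\int(\Hess\varphi-mg)(X,X)\,w^2 .
\end{align*}
Choose a precompact $W$ on whose closure (\ref{weight}) holds. The term with $\nabla\Delta\varphi$ is $O(\|w\|\,\|\nabla w\|)$. So, for some $c>0$ and all large $\lambda$, we have $(Pw,Qw)\geqslant c\,(\|\nabla w\|^2+\lambda^2\|w\|^2)$, and therefore
$$\|Pw+\lambda Qw\|\geqslant\sqrt{2\lambda(Pw,Qw)}\geqslant\sqrt{c\lambda}\,\bigl(\|\nabla w\|+\lambda\|w\|\bigr).$$
For large $\lambda$ the right side is at least $\|\nabla w\|+\|2m\lambda w\|$.\,\,$\square$
\bigskip

\noindent{\bf 5.\,Gaussian transform.}\,\, The next lemma is the main step.

\begin{lemma}\label{local}
Let $\psi$ be a $2$-weight at $p$ with $0\leqslant\psi(p)<\delta^2$, and let $u$ be a real wave in a neighborhood of $[-\delta,\delta]\times\{p\}$. Suppose that $u(t,x)=0$ whenever $x$ is near $p$ and $t^2<\psi(x)$. Then there are $a>\psi(p)$ and a neighborhood $V$ of $p$ such that $u(t,x)=0$ for $t^2<a$, $x\in V$.
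\end{lemma}
{\bf Proof.}\,\, {\bf 1.}\, We work on ${\mathbb R}\times M$ with the metric $ds^2+g$ and the Laplacian $\widehat\Delta=\partial_s^2+\Delta$. Near $(0,p)$ put
$$q(s,x):=s^2+\dist(x,p)^2,\qquad\varphi(s,x):=\psi(x)-s^2-\eta\,q(s,x).$$
At $(0,p)$ we have $\nabla\varphi=\nabla\psi$ and $\Hess\varphi=\Hess\psi-2\eta g-(2+2\eta)ds^2$. So we can fix a small $\eta>0$ for which $\varphi$ is a $(2+3\eta)$-weight at $(0,p)$. Let $W$ be the neighborhood given by Lemma \ref{carl}.
\smallskip

\noindent{\bf 2.}\, For $\lambda\geqslant1$ define
$$k(s,t):={\rm Re\,}e^{-\lambda(t+is)^2},\qquad U(s,x):=\int_{-\delta}^{\delta}k(s,t)\,u(t,x)\,dt .$$
On bounded sets, $k$ and its first derivatives are $O(\lambda e^{\lambda(s^2-t^2)})$. Since $k$ is harmonic,
$$\widehat\Delta U=\int_{-\delta}^\delta(ku_{tt}-k_{tt}u)\,dt=\bigl[ku_t-k_tu\bigr]_{t=-\delta}^{t=\delta}.$$
Moreover, only the times with $t^2\geqslant\psi(x)$ contribute to $U$ and $\nabla U$. Thus, in a fixed neighborhood of $(0,p)$,
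\begin{equation}\label{two}
e^{\lambda\varphi}|\widehat\Delta U|\leqslant C\lambda e^{-\lambda(\delta^2-\psi)},\qquad
e^{\lambda\varphi}\bigl(|U|+|\nabla U|\bigr)\leqslant C\lambda e^{-\lambda\eta q}.
\end{equation}

\noindent{\bf 3.}\, Take a real $\chi\in C_0^\infty(W)$, equal to $1$ near $(0,p)$, on whose support (\ref{two}) holds and $\psi<\delta^2$. On the support of $\nabla\chi$ the function $q$ has a positive minimum. By (\ref{two}), for some $c>0$,
$$e^{\lambda\varphi}\widehat\Delta(\chi U)=e^{\lambda\varphi}\bigl(\chi\widehat\Delta U+2\langle\nabla\chi,\nabla U\rangle+U\widehat\Delta\chi\bigr)=O(e^{-2c\lambda})$$
uniformly as $\lambda\to\infty$. We may assume that $a:=\psi(p)+c<\delta^2$.

Lemma \ref{carl}, applied to $w=e^{\lambda\varphi}\chi U$, gives $\|\partial_sw\|=O(e^{-2c\lambda})$. Integrating in $s$, we get $\|w(0,\cdot)\|_{L_2(M)}=O(e^{-2c\lambda})$. Let $V$ be a neighborhood of $p$ on which $\chi(0,\cdot)=1$ and $\varphi(0,\cdot)>\psi(p)-c$. Then
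$$\Bigl\|\int_0^\delta e^{-\lambda t^2}\bigl(u(t,\cdot)+u(-t,\cdot)\bigr)\,dt\Bigr\|_{L_2(V)}=\|U(0,\cdot)\|_{L_2(V)}=O(e^{-a\lambda}).$$

\noindent{\bf 4.}\, Pair the last integral with any function in $C_0^\infty(V)$ and apply Lemma \ref{lapl} of the Appendix. It shows that $u$ is odd in $t$ for $t^2<a$, $x\in V$. The wave $u_t$ satisfies the same assumptions, so it is odd there too. Being the derivative of an odd function, $u_t$ is also even. Hence $u_t=0$ on this set, and $u=0$ by oddness.\,\,$\square$

\subsection{Global continuation}
{\bf 6.\,Moving a ball along a curve.}\,\, The number $2$ in Lemma \ref{local} comes from the growth $e^{\lambda s^2}$ of the kernel. We now see that it corresponds exactly to unit speed.

\begin{lemma}\label{global}
Let $u$ be a wave on $(-T,T)\times M$ that vanishes on $(-T,T)\times G$, where $G\subset M$ is open. If a curve $\gamma$ of length $\ell<T$ joins a point $z_0\in G$ to a point $x$, then $u$ vanishes near $(0,x)$.
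\end{lemma}
{\bf Proof.}\,\, We may assume that $u$ is real and $\ell>0$. Fix $\kappa>1$ with $\kappa\ell<T$. Choose $\rho>0$ such that $B(z_0,\rho)\subset G$ and the injectivity radius exceeds $3\rho$ along $\gamma$. For $z\in\gamma$, the function $r=\dist(z,\cdot)$ is smooth near the compact shell $\{\rho\leqslant r\leqslant2\rho\}$. On this shell
$$|\nabla r|=1,\qquad\Hess r(\nabla r,\nabla r)=0,\qquad|\Hess r|\leqslant K,$$
with $K$ independent of $z$. Take an integer $J$ so large that $\eps:=\ell/J$ satisfies $\eps<\rho$ and $\kappa^2K\eps<1$. Put $\delta=\kappa\eps$. We claim that, for $z\in\gamma$ and $|t_0|<T-\delta$,
\begin{equation}\label{step}
u=0\ \text{on }[t_0-\delta,t_0+\delta]\times B(z,\rho)\ \Longrightarrow\ u(t_0,\cdot)=0\ \text{on }B(z,\rho+\eps).
\end{equation}

Shift time so that $t_0=0$, and suppose that (\ref{step}) fails. Then the function $\kappa^2(\rho+\eps-r)^2-t^2$ has a positive maximum $b$ on the compact set
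$$\supp u\cap\{|t|\leqslant\delta,\ \rho\leqslant r\leqslant\rho+\eps\}.$$
Let it be attained at $(t_1,p)$, and put $\psi:=\kappa^2(\rho+\eps-r)^2-b$. Since $b>0$, we have $r(p)<\rho+\eps$ and $\psi(p)=t_1^2<\delta^2$. If $y$ is near $p$ and $t^2<\psi(y)$, then $u(t,y)=0$. Indeed, this holds by assumption when $r(y)<\rho$, and by maximality of $b$ when $r(y)\geqslant\rho$.

At $p$, the gradient of $\psi$ is a nonzero multiple of $\nabla r$, and
$$\Hess\psi=2\kappa^2\,dr\otimes dr-2\kappa^2(\rho+\eps-r)\Hess r .$$
Hence $\Hess\psi\geqslant-2\kappa^2K\eps\,g>-2g$ and $\Hess\psi(\nabla r,\nabla r)=2\kappa^2>2$. So $\psi$ is a $2$-weight at $p$, and Lemma \ref{local} gives $(t_1,p)\notin\supp u$. This contradiction proves (\ref{step}).

Divide $\gamma$ into arcs of length $\eps$ by points $z_0,z_1,\dots,z_J=x$. Then $B(z_{j+1},\rho)\subset B(z_j,\rho+\eps)$. By (\ref{step}) and induction, $u=0$ on $\{|t|<T-j\delta\}\times B(z_j,\rho)$. It remains to take $j=J$ and recall that $J\delta=\kappa\ell<T$.\,\,$\square$

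\section{Controllability}
\subsection{Dual system}
{\bf 7.\,Smoothing and finite speed.}\,\, For $y\in\cH$ put $v(t)=S(t)y$, $t\in{\mathbb R}$. This function is odd, and $v_t(0)=y$. Let $\beta_\eps\in C_0^\infty(-\eps,\eps)$ be even and nonnegative, with integral $1$. Convolution in time gives
$$v^\eps(t):=(\beta_\eps*v)(t)=S(t)y^\eps,\qquad y^\eps:=\int\beta_\eps(s)\cos(sL^{1/2})y\,ds .$$
The Fourier transform of $\beta_\eps$ decays rapidly, so $y^\eps$ lies in the domain of every power of $L$. By elliptic regularity, $v^\eps$ is smooth on ${\mathbb R}\times\Omega$. It solves the wave equation, vanishes on $\Gamma$, and has $v^\eps_t(0)=y^\eps$. As $\eps\to0$ we have $y^\eps\to y$, whence $v^\eps(t)\to v(t)$ in $H^1_0(\Omega)$ and $v_t^\eps(t)\to v_t(t)$ in $\cH$.

\begin{lemma}\label{speed}
Let $\emptyset\ne A\subset\Omega$. If $y=0$ on $A^T$, then $v(t)=0$ on $A^{T-|t|}$ for $|t|<T$.
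\end{lemma}
{\bf Proof.}\,\, For $\lambda>0$ put $\omega=e^{\lambda(T-t-\dist(\cdot,A))}$ and $E(t)=\int_\Omega\omega\,(|v_t|^2+|\nabla v|^2)$. The weight is Lipschitz in $x$, with $|\nabla\omega|\leqslant\lambda\omega$. If $v$ is smooth, integration by parts gives
$$E'=-\lambda E-2\,{\rm Re}\int_\Omega\overline{v_t}\;\nabla\omega\cdot\nabla v\leqslant0 .$$
Approximating $v$ by $v^\eps$, we get $E(t)\leqslant E(0)$ for $t\geqslant0$ in general. By assumption $E(0)\leqslant\|y\|^2$. Letting $\lambda\to\infty$, we see that $v_t(t)=0$ on $A^{T-t}$ for $0\leqslant t<T$. Now integrate in time and use oddness.\,\,$\square$

\subsection{Reachable subspaces}
{\bf 8.\,Duality.}\,\, We can now express $I$ and ${\mathfrak u}$ in metric terms.

\begin{lemma}\label{control}
For every open $A\subset\Omega$ and every $T>0$,
$$(I\,\cH A)(T)=\cH A^T,\qquad{\mathfrak u}(T)=\cH\Gamma^T .$$
\end{lemma}
{\bf Proof.}\,\, We compare orthogonal complements, assuming $A\ne\emptyset$.
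\smallskip

\noindent{\bf 1.}\, Since $S(t)$ is self-adjoint and $v$ is continuous and odd,
\begin{equation}\label{dualA}
y\perp{\cal V}^T_{\cH A}\quad\Longleftrightarrow\quad v(t)=0\ \text{on }A\ \text{ for }|t|<T .
\end{equation}
If $y=0$ on $A^T$, the right side holds by Lemma \ref{speed}.

Conversely, let the right side of (\ref{dualA}) hold. Then $v^\eps(t)=0$ on $A$ for $|t|<T-\eps$. Every $x\in A^{T-\eps}\setminus\Gamma$ is joined to $A$ by a curve of length less than $T-\eps$. Pushing the curve slightly inward, we may assume that it avoids $\Gamma$. Lemma \ref{global} with $M=\Omega\setminus\Gamma$ gives $y^\eps(x)=v^\eps_t(0,x)=0$. Letting $\eps\to0$, we get $y=0$ on $A^T$.
\smallskip

\noindent{\bf 2.}\, By the spectral theorem,
$$w(t):=\int_0^t(t-s)v(s)\,ds=L^{-1}\bigl(ty-v(t)\bigr).$$
Thus $w$ is odd and continuous with values in $H^2(\Omega)$, and $w''=v$. For $h\in{\cal C}$ we have $h(T)=\int_0^T(T-s)h''(s)\,ds$, so
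$$\Bigl(h(T)-\int_0^TS(T-s)h''(s)\,ds,\ y\Bigr)=\int_0^T\bigl(h''(s),Lw(T-s)\bigr)\,ds .$$
Here $h''$ runs over the whole of ${\cal C}$. Hence $y\perp{\cal U}^T$ means that $Lw(t)\perp{\cal D}$ for $|t|<T$. By (\ref{range}),
\begin{equation}\label{dualG}
y\perp{\cal U}^T\quad\Longleftrightarrow\quad w(t)\in H^2_0(\Omega)\ \text{ for }|t|<T .
\end{equation}
If $y=0$ on $\Gamma^T$, then each such $w(t)$ vanishes near $\Gamma$ by Lemma \ref{speed}, and the right side holds.

Conversely, let the right side of (\ref{dualG}) hold. For $|t|<T-\eps$ we have $v^\eps(t)=(\beta_\eps''*w)(t)\in H^2_0(\Omega)$. So $v^\eps$ has zero Cauchy data on $\Gamma$ for these times, and by the wave equation all its derivatives vanish there. Attach an open collar to $\Omega$ and extend the metric smoothly, obtaining a manifold $M$ without boundary. Extended by zero, $v^\eps$ is a wave on $\{|t|<T-\eps\}\times M$. Lemma \ref{global} with $G=M\setminus\Omega$ gives $y^\eps=0$ on $\Gamma^{T-\eps}$. Hence $y=0$ on $\Gamma^T$.\,\,$\square$

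\section{Reconstruction of manifolds}
\subsection{Main theorem}
{\bf 9.\,Simple manifolds.}\,\, We need one fact about the volume.

\begin{lemma}\label{null}
For $\emptyset\ne A\subset\Omega$ and $t>0$, the set $Z=\{x\mid\dist(x,A)=t\}$ has measure zero.
\end{lemma}
{\bf Proof.}\,\, Let $x\in Z\setminus\Gamma$. For small $r>0$, take the point $z$ at distance $r$ from $x$ on a shortest path from $x$ to $\overline A$. Then $\dist(z,A)=t-r$, so $B(z,r)\subset B(x,2r)\setminus Z$. The ratio of the volumes of these two balls tends to $2^{-n}$ as $r\to0$. Thus $Z\setminus\Gamma$ contains none of its density points, and Lebesgue's theorem applies.\,\,$\square$
\smallskip

Let ${\cal N}$ be the smallest family of open subsets of $\Omega$ that contains all $\Gamma^t$, $t>0$, and is stable under the operations
\begin{equation}\label{ops}
A\cap A',\qquad A\cup A',\qquad\Omega\setminus\overline A,\qquad A^t\quad(t>0).
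\end{equation}

{\bf Definition 2} \cite{B13}{\bf .}\,\, The manifold $\Omega$ is {\it simple} if ${\cal N}$ is a base of its topology.\footnote{In \cite{B13}, ${\cal N}$ is the lattice generated by the neighborhoods of $\Gamma$, and the base property is required only inside open sets with boundary of measure zero. This is the same condition, since balls are such sets.}
\smallskip

Every $A\in{\cal N}$ has topological boundary of measure zero. For metric neighborhoods this follows from Lemma \ref{null}, and the first three operations in (\ref{ops}) create no new boundary points. Hence $(\cH A)^\bot=\cH(\Omega\setminus\overline A)$. Together with Lemma \ref{control}, this shows that $A\mapsto\cH A$ takes the generators and the four operations of ${\cal N}$ to those of ${\mathfrak L}$. The remaining generator is ${\mathfrak u}(0)=\cH\emptyset$, and $\emptyset\in{\cal N}$. Therefore
\begin{equation}\label{lattice}
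{\mathfrak L}=\{\cH A\mid A\in{\cal N}\}.
\end{equation}

\noindent{\bf 10.\,Points as atoms.}\,\, For $x\in\Omega$ define
$$\alpha_x(0):=\{0\},\qquad\alpha_x(t):=\cH B(x,t),\quad t>0 .$$

\begin{theorem}\label{main}
If $\Omega$ is simple, then $x\mapsto\alpha_x$ is an isometry of $(\Omega,\dist)$ onto the wave spectrum $(\Omega_{L_0},\tau)$ of its minimal Laplacian. This isometry maps $\Gamma$ onto $\partial\Omega_{L_0}$.
\end{theorem}
{\bf Proof.}\,\, {\bf 1.}\, {\it Each $\alpha_x$ belongs to $\overline{I{\mathfrak L}}$.} By simplicity there is a decreasing sequence $A_j\in{\cal N}$ with $x\in A_j\subset B(x,1/j)$. For $t>0$,
$$B(x,t)\subset A_j^t\subset B(x,t+1/j).$$
Points and spheres have measure zero. So, by Lemma \ref{control}, the subspaces $(I\,\cH A_j)(t)$ decrease to $\alpha_x(t)$ for every $t\geqslant0$, and their projections converge strongly.
\smallskip

\noindent{\bf 2.}\, {\it Each nonzero $f\in\overline{I{\mathfrak L}}$ lies above some $\alpha_x$.} By (\ref{lattice}), $f$ is the limit of a net $I\,\cH A_j$ with $A_j\in{\cal N}$. Since $f\ne0$, the sets $A_j$ are eventually nonempty. Pick $x_j\in A_j$ and, by compactness, pass to a subnet with $x_j\to x$. If $0<s<t$, then eventually $B(x,s)\subset A_j^t$. Hence $P_{f(t)}y=\lim P_{\cH A_j^t}\,y=y$ for all $y\in\cH B(x,s)$. Letting $s\uparrow t$, we get $\alpha_x(t)\subset f(t)$.
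\smallskip

\noindent{\bf 3.}\, {\it Atoms and boundary.} For a nonempty closed set $F\subset\Omega$,
\begin{equation}\label{test}
\alpha_x(t)\subset\cH F^t\ \text{ for all }t>0\quad\Longleftrightarrow\quad x\in F .
\end{equation}
Indeed, if $x\in F$ then $B(x,t)\subset F^t$. Otherwise these two sets are disjoint for small $t$, while $\alpha_x(t)\ne\{0\}$.

With $F=\{z\}$, (\ref{test}) says that $\alpha_x\leqslant\alpha_z$ only if $x=z$. Let $f\in\overline{I{\mathfrak L}}$ and $0\ne f\leqslant\alpha_z$. Step 2 gives $\alpha_x\leqslant f\leqslant\alpha_z$ for some $x$, so $f=\alpha_z$. Thus every $\alpha_z$ is an atom. By steps 1 and 2 there are no other atoms. So $x\mapsto\alpha_x$ is a bijection of $\Omega$ onto $\Omega_{L_0}$.

With $F=\Gamma$, (\ref{test}) and Lemma \ref{control} say that $\alpha_x\leqslant{\mathfrak u}$ exactly when $x\in\Gamma$.
\smallskip

\noindent{\bf 4.}\, {\it Distance.} For $t,\eps>0$, the subspace $\alpha_x(t)\cap\alpha_z(\eps)$ is nonzero exactly when the open set $B(x,t)\cap B(z,\eps)$ is nonempty. This is so for all $\eps$ if $t>\dist(x,z)$, and fails for small $\eps$ if $t<\dist(x,z)$. Hence $t_{\alpha_x\alpha_z}=\dist(x,z)$, and $\tau(\alpha_x,\alpha_z)=\dist(x,z)$.\,\,$\square$

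\subsection{Comments}
{\bf 11.\,Other closures.}\,\, In \cite{B13} the closure of $I{\mathfrak L}$ is also described by monotone limits and by order convergence. The choice does not affect the theorem. If $a_j\leqslant f_j\leqslant b_j$ with $a_j\uparrow f$ and $b_j\downarrow f$, then
$$\|(P_{f_j(t)}-P_{a_j(t)})y\|\leqslant\|(P_{b_j(t)}-P_{a_j(t)})y\|\to0,\qquad y\in\cH,$$
so $f_j\to f$ in our sense. Each of these closures therefore lies in ours and contains the limits of decreasing sequences. Steps 1 and 2 need nothing more.
\bigskip

\noindent{\bf 12.\,Scope.}\,\, Simplicity is used only in step 1 of the last proof. As in \cite{B13}, the lattice ${\mathfrak L}$ is generated by finitely many operations at a time; the variant in \cite{BV}, where the lattice itself is closed under limits, is not considered here. Section 2 treats smooth time-independent metrics, which is the case the theorem requires. It does not replace the general results of \cite{T}, \cite{H97}, \cite{RZ} on partially analytic coefficients.

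\subsection{Appendix}
{\bf 13.\,Decay and support.}\,\, The following fact was used in Lemma \ref{local}.

\begin{lemma}\label{lapl}
Let $f\in C[0,\delta]$ and $0<a\leqslant\delta^2$. If $\int_0^\delta e^{-\lambda t^2}f(t)\,dt=O(e^{-a\lambda})$ as $\lambda\to+\infty$, then $f=0$ on $[0,\sqrt a\,]$.
\end{lemma}
{\bf Proof.}\,\, The function $\Phi(\zeta)=\int_0^{\sqrt a}e^{\zeta(a-t^2)}f(t)\,dt$ is entire, of exponential type, and bounded for ${\rm Re\,}\zeta\leqslant0$. It is also bounded for $\zeta>0$, because the same integral over $[0,\delta]$ is bounded by assumption, and over $[\sqrt a,\delta]$ trivially. By the Phragm\'en--Lindel\"of principle in the two right quadrants, $\Phi$ is bounded everywhere, hence constant. As $\Phi(\zeta)\to0$ for $\zeta\to-\infty$, we get $\Phi\equiv0$. Differentiating at $\zeta=0$, we see that $f$ is orthogonal on $[0,\sqrt a\,]$ to all polynomials in $t^2$. These are dense in $C[0,\sqrt a\,]$.\,\,$\square$

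\bigskip
\noindent{\bf Key words:} wave spectrum, minimal Laplacian, unique continuation, Carleman inequality, boundary control method
\smallskip

\noindent{\bf MSC:} 35R30, 35B60, 35L05, 47A46, 93B05.

\end{document}
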